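\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{remark}{Remark}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\JJ}{\mathcal J}
\newcommand{\LL}{\mathcal L}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\overline{\partial}}
\newcommand{\IP}[1]{\langle #1\rangle}

\title{\bf A short proof of the generalized Darboux theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Near a regular point, a generalized complex manifold is the product of a
complex and a symplectic manifold, up to a diffeomorphism and a
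$B$-field. We give a short proof of this theorem of Gualtieri. We
describe the structure by a complex 1-form and apply Moser's method to
its imaginary part. The $B$-field then appears as the differential of a
real 1-form, and so is closed by construction. The only results from
partial differential equations that we use are the Newlander--Nirenberg
theorem and the Dolbeault lemma for $(0,2)$-forms. Each is used once, and
each is implied by the theorem.
\end{abstract}

\tableofcontents

\section*{Introduction}

Generalized complex structures, introduced by Hitchin~\cite{Hitchin} and
developed by Gualtieri~\cite{GuThesis,Gu}, place complex and symplectic
manifolds in a common framework. Their basic local property is
Gualtieri's generalized Darboux theorem~\cite[Theorem 4.3]{Gu}: near a
point where the number $k$ of complex directions is locally constant, the
structure is equivalent to $\RR^{2n-2k}\times\CC^k$ by a diffeomorphism
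and a real closed 2-form $B$. This is the result of~\cite{Gu} which we
reprove here; we do not discuss the deformation theory in that paper.

The difficulty is to make $B$ real and closed at the same time. In
suitable coordinates the structure is given by a complex 2-form, whose
terms containing some $dz_j$ may be changed freely. Gualtieri first
normalizes the form along the symplectic leaves, using the associated
Poisson structure and Weinstein's normal form~\cite{WeinPo}. He then
splits it into six components and uses this freedom to produce a real
$B$. To make $B$ closed he solves two coupled equations for a correction
term, by repeated use of the Dolbeault lemma with parameters, followed by
an integration along the leaves.

A second route is due to Abouzaid and Boyarchenko~\cite{AB}. Extending
Weinstein's inductive argument, they split off a symplectic factor at an
arbitrary point; in the regular case the other factor is then treated by
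the Newlander--Nirenberg theorem and the Dolbeault lemma. Bursztyn, Lima
and Meinrenken~\cite{BLM} derive this splitting from the linearization of
Euler-like vector fields and a normal form theorem for Dirac structures.
These results also apply at non-regular points, where
Bailey~\cite{Bailey} completed the local classification and where our
argument does not apply. Cort\'es and David~\cite{CD} have extended the
regular case to a class of transitive Courant algebroids.

Our observation is that the correction which makes a form real should be
applied to a \emph{primitive}. For 1-forms it simply replaces
$c\,d\bar z$ by $c\,d\bar z+\bar c\,dz$, and the differential of the
result is both real and closed. No equation for $B$ remains to be solved.
We need no spinors, Poisson geometry, splitting theorem or flows on the
Courant algebroid, and we do not assume the classical Darboux theorem.

In part~\ref{linalg}, we state this observation as a fact of linear
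algebra. In part~\ref{gcs}, we recall the definitions and describe a
regular structure by a complex distribution and a 2-form. This
description is Gualtieri's~\cite{GuThesis}, and it is also the starting
point of the spinor-free treatment in~\cite{AB}; we include a proof.

In part~\ref{local}, we find adapted coordinates and a primitive for the
2-form. These two steps are classical: they are special cases of
Nirenberg's complex Frobenius theorem~\cite{Nirenberg} and of the
Poincar\'e lemma for elliptic structures (see~\cite{Treves}), and we prove
both. The theorem then follows from one application of the method of
Moser~\cite{Moser} and Weinstein~\cite{WeinLag}. Moser's method was
brought into generalized complex geometry by Sti\'enon~\cite{Stienon}, and
the idea of controlling a structure up to $B$-fields through the imaginary
part of a complex form is used by Cavalcanti and Gualtieri~\cite{CG} for
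stable structures.

\section{Linear algebra of complex distributions}\label{linalg}

Let $M$ be a manifold of dimension $2n$ with tangent bundle $T$, and write
$T_\CC=T\otimes\CC$. All objects are smooth. For a subbundle $D$ of $T$ or
$T_\CC$, we write $\Ann(D)$ for its annihilator in $T^*$ or $T^*_\CC$
respectively, and $\theta|_D$ for the restriction of a differential form
$\theta$ to arguments in $D$.

\begin{defn}
A subbundle $D\subset T_\CC$ is \emph{elliptic} when
$D+\overline D=T_\CC$. Its \emph{real part} is $\Delta=D\cap T$.
\end{defn}

If $D$ is elliptic of corank $k$, then
$\Delta\otimes\CC=D\cap\overline D$ has constant rank $2n-2k$, so that
$\Delta$ is a subbundle of $T$. The following fact will be used twice.

\begin{prop}\label{real}
Let $D$ be elliptic, and let $\theta$ be a complex covector or 1-form such
that $\theta|_\Delta$ is real. Then $\theta=\beta+\eta$, where $\beta$ is
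real and $\eta$ lies in $\Ann(D)$.
\end{prop}

\begin{proof}
Consider the real bundle map $\im:\Ann(D)\to\Ann(\Delta)$. It is
injective, because a real covector which kills $D$ also kills
$\overline D$. Both bundles have real rank $2k$, so it is an isomorphism.
Take for $\eta$ the preimage of $\im\theta$.
\end{proof}

To a subbundle $D\subset T_\CC$ and a complex 2-form $A$ we associate the
bundle
\[
L(D,A)=\{X-\iota_XA+\eta\ :\ X\in D,\ \eta\in\Ann(D)\}
\subset T_\CC\oplus T^*_\CC .
\]
It has rank $2n$ and depends only on $D$ and $A|_D$. A 2-form $B$ acts on
$T_\CC\oplus T_\CC^*$ by $e^B(X+\xi)=X+\xi+\iota_XB$, and a diffeomorphism
$\varphi$ acts by $\varphi^*(X+\xi)=\varphi_*^{-1}X+\varphi^*\xi$. If
$\varphi$ preserves $D$, then
\begin{equation}\label{action}
e^B\varphi^*L(D,A)=L(D,\varphi^*A-B).
\end{equation}

\section{Generalized complex structures}\label{gcs}

\subsection{The Courant bracket}

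An isotropic splitting identifies an exact Courant algebroid $E$ with
$T\oplus T^*$, equipped with the projection $\pi$ to $T$, the pairing
$\IP{X+\xi,Y+\eta}=\tfrac12(\xi(Y)+\eta(X))$, and the bracket
\[
[X+\xi,Y+\eta]_H=[X,Y]+\LL_X\eta-\iota_Yd\xi+\iota_X\iota_YH,
\]
where the \emph{curvature} $H$ is a real closed 3-form~\cite{SW}. The
changes of isotropic splitting are the maps $e^B$ with $B$ real, and
Cartan's formula gives, for any real or complex 2-form $B$,
\begin{equation}\label{gauge}
[e^Bv,e^Bw]_H=e^B[v,w]_{H-dB}.
\end{equation}
Since $H$ is locally exact, there is a splitting with $H=0$ near any
point. We fix such a splitting and drop the subscript. The condition $H=0$
is preserved by $e^B$ exactly when $B$ is closed.

\begin{defn}
A \emph{generalized complex structure} is an endomorphism $\JJ$ of $E$
with $\JJ^2=-1$ such that the sections of its $+i$-eigenbundle
$L\subset E\otimes\CC$ are closed under the bracket. Its \emph{type} at a
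point is
\[
\tfrac12\dim_\RR(T^*\cap\JJ T^*)=\dim_\CC(L\cap T^*_\CC),
\]
and the point is \emph{regular} when the type is constant near it.
\end{defn}

The bundle $L$ determines $\JJ$, and it contains no nonzero real vector.
It is also isotropic. Indeed, if $v$ is a section of $L$ and $f$ is a real
function, the identity $[v,v]=d\IP{v,v}$ shows that
\[
[fv,fv]-f^2[v,v]=2f\IP{v,v}\,df
\]
lies in $L$. At any point we may choose $f=1$ and $df\neq0$, which forces
$\IP{v,v}=0$. As $L$ has rank $2n$, we have $L=L^\perp$.

\begin{example}\label{model}
Give $\RR^{2n-2k}\times\CC^k$ the coordinates $(x,p,z)$, and let
$\omega_0=\sum_a dx_a\wedge dp_a$. The symplectic factor has
$+i$-eigenbundle $\{X-i\,\iota_X\omega_0\}$ and the complex factor has
$+i$-eigenbundle $T_{0,1}\oplus T^*_{1,0}$. The product structure is
therefore $L(D,i\omega_0)$, where $D$ is the common kernel of
$dz_1,\dots,dz_k$.
\end{example}

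\subsection{Regular points}

\begin{prop}\label{graph}
Near a regular point of type $k$ we have $L=L(D,A)$, where $D$ is elliptic
and involutive of corank $k$, $dA|_D=0$, and $\im A|_\Delta$ is
nondegenerate.
\end{prop}

\begin{proof}
Let $D=\pi(L)$. Since $L=L^\perp$, the kernel $L\cap T^*_\CC$ of $\pi|_L$
equals $\Ann(D)$. It has constant rank $k$, so $D$ is a subbundle of
corank $k$, and $D$ is elliptic because $L\oplus\overline L=E\otimes\CC$.

For $X+\xi\in L$ and $Y\in D$, the number $-\xi(Y)$ depends only on $X$
and $Y$, and it is skew by isotropy. It depends smoothly on $X$ and $Y$,
since $\pi:L\to D$ has a smooth right inverse. Extend it to a complex
2-form $A$. Then $L\subset L(D,A)$, and the ranks agree.

If $X,Y$ are sections of $D$, then by~\eqref{gauge}
\[
[X-\iota_XA,\,Y-\iota_YA]=[X,Y]-\iota_{[X,Y]}A-\iota_Y\iota_X\,dA .
\]
This lies in $L$, so $[X,Y]$ lies in $D$ and $dA|_D=0$.

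Finally, suppose that $X\in\Delta$ is in the kernel of $\im A|_\Delta$.
Then $\iota_XA$ is real on $\Delta$, so $\iota_XA=\beta+\eta$ as in
Proposition~\ref{real}. Hence $X-\beta=X-\iota_XA+\eta$ is a real vector
in $L$, and $X=0$.
\end{proof}

\section{Local structure}\label{local}

Besides the real Frobenius theorem and the existence of flows, we use two
classical results.
\begin{itemize}
\item \emph{The Newlander--Nirenberg theorem}~\cite{NN}. If the
$-i$-eigenbundle of an almost complex structure is involutive, then near
each point it is spanned by the fields $\del/\del\bar z_j$ of some complex
coordinate system.
\item \emph{The Dolbeault lemma}~\cite[\S2.3]{Hormander}. A
$\delbar$-closed $(0,2)$-form defined near $0\in\CC^k$ equals
$\delbar\gamma$, for some $(0,1)$-form $\gamma$, on a smaller
neighbourhood of $0$.
\end{itemize}

\subsection{Coordinates and primitives}

\begin{prop}\label{coords}
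Let $D$ be elliptic and involutive of corank $k$. Then any point is the
origin of coordinates $(u,z)\in\RR^{2n-2k}\times\CC^k$ in which $D$ is
spanned by the fields $\del/\del u_a$ and $\del/\del\bar z_j$.
\end{prop}

\begin{proof}
The real part $\Delta$ is involutive, so there are real coordinates
$(u,y)$, on a product of balls, in which it is spanned by the
$\del/\del u_a$. Let $N$ be the complex span of the $\del/\del y_b$, and
let $D'=D\cap N$. Then $D'$ is involutive, and
\[
D=(\Delta\otimes\CC)\oplus D',\qquad N=D'\oplus\overline{D'} .
\]
Thus $D'$ is the $-i$-eigenbundle of a real matrix $I(u,y)$ with $I^2=-1$.

If $Y$ is a section of $D'$, then so is
$\del Y/\del u_a=[\del/\del u_a,Y]$. Differentiating $(I+i)Y=0$ therefore
gives $(\del I/\del u_a)Y=0$, and since $I$ is real, $\del I/\del u_a=0$.
Hence $I$ is an almost complex structure in the variables $y$ alone, and
the Newlander--Nirenberg theorem provides the coordinates $z=z(y)$.
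\end{proof}

\begin{prop}\label{primitive}
In these coordinates, let $A$ be a complex 2-form with $dA|_D=0$. Then
near the origin there is a complex 1-form $\alpha$, vanishing at the
origin, such that $A|_D=d\alpha|_D$.
\end{prop}

\begin{proof}
We work on a product of balls. Let $\kappa_t(u,z)=(tu,z)$ and
$R=\sum_a u_a\,\del/\del u_a$. The usual homotopy formula reads
\[
A=\kappa_0^*A+d(hA)+h(dA),\qquad
h\theta=\int_0^1\kappa_t^*(\iota_R\theta)\,\frac{dt}{t},
\]
where the integrand is smooth because $R$ vanishes along $u=0$. Since $R$
lies in $D$ and each $\kappa_t$ maps $D$ into $D$, the term $h(dA)$
vanishes on $D$.

The form $\kappa_0^*A$ involves only the variables $z$, and its
restriction to $D$ is that of its $(0,2)$-part $b$. As
$d(\kappa_0^*A)|_D=(\kappa_0^*dA)|_D=0$, we have $\delbar b=0$. The
Dolbeault lemma gives a $(0,1)$-form $\gamma$ in the variables $z$ with
$b=\delbar\gamma$, and then $(\kappa_0^*A)|_D=d\gamma|_D$. We take
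$\alpha=hA+\gamma$, minus the constant-coefficient form which agrees with
it at the origin.
\end{proof}

\subsection{The generalized Darboux theorem}

\begin{theorem}[Gualtieri]\label{darboux}
Let $\JJ$ be a generalized complex structure on an exact Courant algebroid
$E$ over a $2n$-manifold, and let $m$ be a regular point of type $k$. On
some neighbourhood $U$ of $m$ there are an isotropic splitting of $E$ with
zero curvature and a diffeomorphism from $U$ to a product of open sets in
$(\RR^{2n-2k},\omega_0)$ and $\CC^k$ which together identify $\JJ$ with
the product structure.
\end{theorem}

\begin{proof}
By Propositions~\ref{graph}, \ref{coords} and~\ref{primitive}, there are
coordinates $(u,z)$ centred at $m$ in which $L=L(D,d\alpha)$. Here $D$ is
the common kernel of the $dz_j$, the 1-form $\alpha$ vanishes at the
origin, and $\im d\alpha|_\Delta$ is nondegenerate. After a linear change
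of the variables $u$, we may write $u=(x,p)$ and assume that
$\im d\alpha|_\Delta=\omega_0|_\Delta$ at the origin. Put
\[
\alpha_0=i\sum_a x_a\,dp_a,\qquad
\alpha_t=\alpha_0+t(\alpha-\alpha_0),\qquad 0\le t\le1 .
\]

All the forms $\im d\alpha_t|_\Delta$ equal $\omega_0|_\Delta$ at the
origin, so they are nondegenerate on a common neighbourhood of it. There
is therefore a unique real vector field $X_t$ in $\Delta$, smooth in $t$,
such that
\[
\theta_t=\iota_{X_t}d\alpha_t+\alpha-\alpha_0
\]
is real on $\Delta$. It vanishes at the origin because $\alpha-\alpha_0$
does, so its flow $\varphi_t$ fixes the origin and is defined near it for
$0\le t\le1$. The flow preserves the functions $z_j$, and hence also $D$
and $\Delta$. By Cartan's formula,
$\frac{d}{dt}\varphi_t^*d\alpha_t=d(\varphi_t^*\theta_t)$, so that
\[
\varphi_1^*d\alpha=i\omega_0+d\theta,\qquad
\theta=\int_0^1\varphi_t^*\theta_t\,dt .
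\]

The form $\theta$ is real on $\Delta$, since each $\varphi_t^*\theta_t$
is. By Proposition~\ref{real}, we may write
$\theta=\beta+\sum_jf_j\,dz_j$ with $\beta$ real. Then $B=d\beta$ is real
and closed, and
\[
\varphi_1^*d\alpha-B=i\omega_0+\sum_j df_j\wedge dz_j .
\]
The last sum vanishes on $D$, so~\eqref{action} gives
\[
e^B\varphi_1^*L=L(D,i\omega_0).
\]
This is the product structure of Example~\ref{model}, and we conclude by
restricting to a small product of balls.
\end{proof}

\begin{remark}\upshape
Both of the analytic results we used follow from Theorem~\ref{darboux}, so
that any proof must either assume or reprove them. If an almost complex
structure has involutive $T_{0,1}$, then the theorem applied to
$L(T_{0,1},0)$ gives holomorphic coordinates, because a change of
splitting does not alter $\pi(L)$. If $b$ is a $\delbar$-closed
$(0,2)$-form near $0\in\CC^n$, then
$L(T_{0,1},b)=e^{-b-\bar b}L(T_{0,1},0)$ is a generalized complex
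structure of type $n$. The theorem gives a real closed 2-form $B$ with
$B^{0,2}=b$ near $0$, and writing $B=d\beta$ we find that
$b=\delbar\beta^{0,1}$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AB} M.~Abouzaid and M.~Boyarchenko, Local structure of
generalized complex manifolds, \emph{J. Symplectic Geom.} 4 (2006),
43--62.

\bibitem{Bailey} M.~Bailey, Local classification of generalized complex
structures, \emph{J. Differential Geom.} 95 (2013), 1--37.

\bibitem{BLM} H.~Bursztyn, H.~Lima and E.~Meinrenken, Splitting theorems
for Poisson and related structures, \emph{J. Reine Angew. Math.} 754
(2019), 281--312.

\bibitem{CG} G.~R.~Cavalcanti and M.~Gualtieri, Stable generalized complex
structures, \emph{Proc. London Math. Soc.} 116 (2018), 1075--1111.

\bibitem{CD} V.~Cort\'es and L.~David, Darboux theorem for generalized
complex structures on transitive Courant algebroids, arXiv:2501.03669.

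\bibitem{GuThesis} M.~Gualtieri, \emph{Generalized complex geometry},
D.Phil. thesis, University of Oxford, arXiv:math/0401221.

\bibitem{Gu} M.~Gualtieri, Generalized complex geometry, \emph{Ann. of
Math.} 174 (2011), 75--123, arXiv:math/0703298.

\bibitem{Hitchin} N.~Hitchin, Generalized Calabi--Yau manifolds,
\emph{Q. J. Math.} 54 (2003), 281--308.

\bibitem{Hormander} L.~H\"ormander, \emph{An introduction to complex
analysis in several variables}, 3rd ed., North-Holland, 1990.

\bibitem{Moser} J.~Moser, On the volume elements on a manifold,
\emph{Trans. Amer. Math. Soc.} 120 (1965), 286--294.

\bibitem{NN} A.~Newlander and L.~Nirenberg, Complex analytic coordinates
in almost complex manifolds, \emph{Ann. of Math.} 65 (1957), 391--404.

\bibitem{Nirenberg} L.~Nirenberg, A complex Frobenius theorem, in
\emph{Seminars on analytic functions I}, Institute for Advanced Study,
Princeton, 1957.

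\bibitem{SW} P.~\v{S}evera and A.~Weinstein, Poisson geometry with a
3-form background, \emph{Progr. Theoret. Phys. Suppl.} 144 (2001),
145--154.

\bibitem{Stienon} M.~Sti\'enon, Moser lemma in generalized complex
geometry, arXiv:math/0702718.

\bibitem{Treves} F.~Treves, \emph{Hypo-analytic structures: local theory},
Princeton University Press, 1992.

\bibitem{WeinLag} A.~Weinstein, Symplectic manifolds and their Lagrangian
submanifolds, \emph{Adv. Math.} 6 (1971), 329--346.

\bibitem{WeinPo} A.~Weinstein, The local structure of Poisson manifolds,
\emph{J. Differential Geom.} 18 (1983), 523--557.

\end{thebibliography}

\end{document}
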